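# Extended Color and a Heavy Top Quark with Standard Charges

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all fermion spectra of $SU(N)_c\otimes SU(2)_L\otimes U(1)'$ extended color models that reduce to the three standard families, with no bound on $N$ or on the size of the representations. Their anomalies cancel automatically, and irrational charges are never needed. This answers a question of Hernández, whose two $SU(5)_c$ models of a heavy top quark used 194 and 174 extra Weyl fermions, most with irrational charges. For $t_R$ in the $\overline{10}$, with $SU(2)'$ unbroken, the minimum is 15. For $t_R$ in the 10, with $SU(2)'$ broken, the minimum is one. That solution is unique, has only standard electric charges, and leaves color asymptotically free. Adding two gauge singlets, we obtain a renormalizable model in which all exotic fermions are heavy and only the top has an unsuppressed Yukawa coupling. We also prove that no asymptotically free model with unbroken $Sp(N-3)$ can have family-dependent chiral content.

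## 1. Introduction

The top quark is the only known fermion whose Yukawa coupling is of order one, and nothing in the standard model singles it out. Hernández [1] proposed that an extended color group does. Starting from the $SU(5)_c$ model [2], he placed $t_R$ in a 10 or $\overline{10}$ and broke the electroweak symmetry with a colored Higgs multiplet, which gauge invariance couples to $t_R$ alone. To cancel anomalies he added 24's and 75's, some with irrational electric charges. He asked whether rational charges could suffice.

We know of no later answer. Subsequent $SU(N)$ color models [3], including those with an unbroken $Sp(N-3)$ now used for heavy axions [4], keep the quarks in fundamentals. Any chiral set of fermions with rational charges has a rational anomaly-free completion [5], but this does not ensure that the added fermions can be heavy. That stronger requirement goes back to Georgi [6]. For simple unified groups, Fonseca [7] studied it by scanning representations of bounded size, and Agrawal, Nee and Reig [8] recently classified the $SU(n)$ embeddings with fermions of at most two indices. Gauge symmetry has also been used to single out the top quark, or the third family, in unified and multi-site models [9].

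Here we solve the stronger requirement in closed form for extended color groups and find the smallest versions of both models of [1]. Section 2 gives the general solution. Section 3 shows that an unbroken exotic force makes the spectrum rigid, which settles the $\overline{10}$ model. Section 4 constructs the minimal 10 model. Section 5 contains our conclusions and criticisms.

## 2. The models

The gauge group is
$$G=SU(N)_c\otimes SU(2)_L\otimes U(1)',\tag{2.1}$$
and $Q_{em}=I_3+Y/2$. For $N=5$ both models of [1] contain
$$\begin{gathered}f_L^i\sim(1,2,-1),\quad e_R^i\sim(1,1,-2),\quad Q_L^i\sim(5,2,y_Q),\quad d_R^i\sim(5,1,y_Q-1),\\ u_R^\alpha\sim(5,1,y_Q+1),\qquad t_R\sim(\overline{10},1,y_t)\ \text{ or }\ (10,1,y_t),\end{gathered}\tag{2.2}$$
with $i=1,2,3$ and $\alpha=1,2$. We call these 74 Weyl fermions the core. Reference [1] takes $y_Q=1/5$, with $y_t=8/5$ or $7/5$ respectively.

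Let $G'$ be the subgroup left unbroken above the weak scale. We call a spectrum *admissible* if under $G'$ it consists of the three standard families plus fermions that allow a nonsingular $G'$-invariant mass matrix. This is the condition for the exotics to be able to decouple. Unless stated otherwise, $G'$ is the standard model group.

The completions in [1] are not admissible. Their color octet fermions all lie in the 24's and 75's and have $2Q_{em}=Y'$. The values of $Y'$ are approximately $(-2,-1.24,1.54)$ in the $\overline{10}$ model and $(-1,-1.67,1.27)$ in the 10 model. Neither list contains zero or two opposite numbers, so the octets stay massless as long as color and electromagnetism are unbroken. The singlets $\rho$ that give them mass in [1] are in fact electrically charged. We therefore impose admissibility first and examine anomalies afterwards.

We consider all embeddings in which the $N$ contains one color triplet and $N-3$ singlets, and $Y=Y'+T$ with $T$ an $SU(N)$ generator commuting with color. Choose $y$ so that $V=(N,1,y)$ decomposes as
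$$V\to 3_{1/3}+1_{a_1}+\dots+1_{a_{N-3}},\qquad Ny=1+\textstyle\sum_i a_i .\tag{2.3}$$
The hypercharges $a_i$ label the embedding.

Let $q^r$ be the character of $(1,1,r)$, for real $r$. Let $K$ be the ring generated by the $q^r$ and the $SU(2)_L$ doublet character $\mathbf 2$, and let $e_k$ be the character of $\Lambda^kV$. The fundamental characters of $SU(N)$ generate its representation ring freely [10]. Hence the virtual characters of $G$ form the polynomial ring $K[e_1,\dots,e_{N-1}]$. Those of the standard model form $K[c_1,c_2]$, with $c_1=3_{1/3}$ and $c_2=\bar3_{2/3}$. Restriction acts by
$$P(\tau)\equiv\sum_{k=0}^Ne_k\tau^k\ \to\ (1+c_1\tau+c_2\tau^2+q\tau^3)\prod_i(1+q^{a_i}\tau).\tag{2.4}$$

We represent a spectrum by the character $F$ of its right-handed fields minus that of its left-handed fields. Following [7], its chirality is $[F]=F-\bar F$. Two spectra have equal chirality exactly when they differ by conjugate pairs and self-conjugate multiplets. Define
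$$\sum_kg_k\tau^k=\frac{P(\tau)}{\prod_i(1+q^{a_i}\tau)},\qquad F_0=3\left\{g_1(q+q^{-1}-\mathbf 2)+q^{-2}-q^{-1}\mathbf 2\right\}.\tag{2.5}$$

*A spectrum is admissible if and only if every pseudoreal standard model multiplet occurs in it an even number of times, and*
$$[F]=[F_0]+\tfrac12[Z],\qquad Z=(g_3-q)X_3+g_4X_4+\dots+g_{N-1}X_{N-1},\tag{2.6}$$
*for some virtual characters $X_k$ of $G$.*

To prove this, note that $g_k$ equals $e_k$ plus a $K$-linear combination of $1,e_1,\dots,e_{k-1}$. Thus $g_1,\dots,g_{N-1}$ are also free generators. By (2.4) they restrict to $c_1,c_2,q,0,\dots,0$. Since $c_1$ and $c_2$ are independent, the kernel of restriction consists precisely of the elements $Z$.

The character $F_0$ restricts to three standard families. If $F$ restricts to the standard chirality, then $\Delta=[F]-[F_0]$ lies in the kernel, and (2.6) holds with $Z=\Delta$. Conversely, (2.6) implies the standard chirality, because restriction commutes with conjugation. The remaining complex multiplets then have Dirac partners and the real ones allow Majorana masses. A pseudoreal multiplet has a mass matrix antisymmetric in flavor, which can be nonsingular exactly when its multiplicity is even. This completes the proof. Any $X_k$ for which $\frac12[Z]$ has integer coefficients give the chirality of some spectrum.

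*Every admissible spectrum is anomaly free under the whole of $G$.* The analogous cancellation was observed in most of the cases scanned in [7]. Let $X$ be a Cartan generator with $U(1)'$ component $\eta$ and $SU(2)_L$ component $\theta$. The anomalies ${\rm Tr}_FX$ and ${\rm Tr}_FX^3$ are polynomials in $\eta,\theta^2,p_2,p_3$, where $p_m={\rm Tr}_VX^m$. On the standard model subalgebra,
$$p_m=\zeta_1^m+\zeta_2^m+\zeta_3^m+\eta^m\textstyle\sum_ia_i^m,\qquad \zeta_1+\zeta_2+\zeta_3=\eta ,\tag{2.7}$$
so these four quantities remain algebraically independent. The anomalies vanish on this subalgebra, and hence vanish identically. The global $SU(2)$ anomaly [11] depends only on the $SU(2)_L$ content, so it also cancels.

Now suppose the $a_i$ are rational, as in [1], where they vanish. Then $Y-Y'$ is rational on every state, so fields with irrational $Y'$ can pair only with each other. Deleting all of them leaves an admissible, and therefore anomaly-free, spectrum. *Irrational charges are never needed to complete a rationally charged core.*

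## 3. The $\overline{10}$ model

In this model $\chi\sim(10,1,2/5)$ breaks $SU(5)_c$ and leaves an exotic force $SU(2)'=Sp(2)$. We treat all odd $N=2n+3\ge5$ together, with
$$G'=SU(3)_c\otimes Sp(2n)\otimes SU(2)_L\otimes U(1)_Y,\qquad V=(N,1,1/N)\to3_{1/3}+(2n)_0 .\tag{3.1}$$
Let $F_u$ be the universal spectrum of [2–4]. It has three copies of $Q_L\sim e_1\mathbf 2$, $u_R\sim e_1q$, $d_R\sim e_1q^{-1}$ and the usual leptons, and it is admissible.

*If $SU(N)_c$ is asymptotically free, every spectrum admissible for (3.1) has chirality $[F_u]$. For $N=5$, an admissible spectrum with any other chirality contains at least 511 Weyl fermions.*

In both proofs we use the fact that $\Delta=[F]-[F_u]$ restricts to zero. We normalize the index by ${\rm ind}\,V=1/2$. A single fermion multiplet with index above $11N/2$ then destroys asymptotic freedom.

Take $N=5$ first, and suppose $\Delta\neq0$. Let $x_1,\dots,x_5$ be the weights of $V$, so that $x_1\cdots x_5=q$. Expand $\Delta$ in irreducible $SU(2)_L$ characters and in $q^r$ with $0\le r<1$. Each coefficient is a symmetric Laurent polynomial in the $x_i$, and each must vanish on $x_4x_5=1$. It is therefore divisible by $1-x_4x_5$ and, by symmetry, by
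$$\Pi=\prod_{i<j}(1-x_ix_j).\tag{3.2}$$
Choose a nonzero coefficient and write it as $W\Pi$, with $W$ symmetric.

Let $\ell_1>\dots>\ell_5$ be rationally independent real numbers, and let ${\rm top}_\ell$ denote the exponent $\lambda$ of a polynomial that maximizes $\ell\cdot\lambda$. For a symmetric polynomial this is the highest weight of an irreducible constituent. We have
$${\rm top}_\ell(W\Pi)={\rm top}_\ell W+\nu(\ell),\qquad \nu_i(\ell)=\#\{j\ne i:\ \ell_i+\ell_j>0\}.\tag{3.3}$$
The sign of $\ell_i+\ell_j$ is that of the term with larger modulus. So $\nu$ is fixed by the signs of the four entries of largest modulus, and it takes sixteen values. Eight of them are

| $\nu$ | 00000 | 11000 | 21100 | 22200 | 31110 | 32210 | 33220 | 33330 |
|---|---|---|---|---|---|---|---|---|
| dimension | 1 | 10 | 45 | 50 | 70 | 175 | 126 | 35 |

The other eight are $(4-\nu_5,\dots,4-\nu_1)$ and have the same dimensions. These are the terms in Littlewood's expansion of $\Pi$ [12].

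Different values of $\nu$ give different weights (3.3). Indeed, if $\nu(\ell)\neq\nu(\ell')$, then $\ell\cdot\nu(\ell)>\ell\cdot\nu(\ell')$, while $\ell\cdot{\rm top}_\ell W\ge\ell\cdot{\rm top}_{\ell'}W$. Adding the dominant weight ${\rm top}_\ell W$ cannot lower the dimension or the Casimir.

Thus $\Delta$ contains fourteen distinct $SU(5)$ multiplets of dimension at least 10, with total dimension at least 1022. None comes from $F_u$. Each multiplet of $F$ accounts for at most two of them, itself and its conjugate, so $F$ has at least 511 components. One multiplet has index at least that of the 175, which is $70>55/2$. This proves both claims for $N=5$.

Now let $N\ge7$. We first show that asymptotic freedom excludes every Young diagram $R$ with three or more columns, except ${\rm Sym}^3V$ and its conjugate. The Casimir is superadditive in the highest weight, and among the fundamental weights $\omega_j$ it is smallest for $V$ and $\bar V$. Hence ${\rm ind}\,R\ge3\dim R/(2N)$, and it suffices to show that $\dim R>11N^2/3$.

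The dimension grows with each Dynkin label. Up to conjugation we therefore need only consider $4\omega_1$, $2\omega_1+\omega_{N-1}$, and $\omega_i+\omega_j+\omega_l$ with $2\le j\le N-2$. Their dimensions are at least
$$\binom{N+3}{4},\qquad \frac{N(N-1)(N+2)}2,\qquad 14^{1/3}\binom{N+2}3 .\tag{3.4}$$
The last bound follows from Weyl's formula, by which $\ln\dim$ is concave in the highest weight and
$$\dim(3\omega_j)\ge\dim(3\omega_2)=\tfrac1{24}(N^3-N)\dim(3\omega_1)\ge14\dim(3\omega_1).$$
All three numbers in (3.4) exceed $11N^2/3$ at $N=7$, and their ratios to $N^2$ increase with $N$.

Among the surviving representations, only ${\rm Sym}^3V$ contains a color decuplet and only its conjugate contains an antidecuplet. Neither can therefore occur in $\Delta$. The rest have at most two columns, so by the Jacobi–Trudi identity [12] $\Delta$ has degree at most two in the $e_k$.

Put $\sigma=\tau+\tau^{-1}$ and write
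$$\tau^{-n-1}P(\tau)=(1+q\tau)B(\sigma)+\tau A(\sigma),\tag{3.5}$$
with $B$ monic of degree $n+1$ and $\deg A\le n$. The functions $\sigma^j$ and $\tau\sigma^j$ with $0\le j\le n$ form a basis for the span of $\tau^{-n},\dots,\tau^{n+1}$. The coefficients of $A$ and $B$ are thus related to $e_1,\dots,e_{N-1}$ by an invertible affine map.

On $G'$ we have $P=(1+c_1\tau+c_2\tau^2+q\tau^3)\,\tau^np(\sigma)$, where $p$ is a general monic polynomial of degree $n$. This gives
$$A=\alpha\,p,\qquad B=(\sigma+\beta)\,p,\qquad \beta=c_1-q,\quad\alpha=c_2-1-q\beta .\tag{3.6}$$
Here $\alpha$, $\beta$ and the coefficients of $p$ are independent variables.

Split $\Delta=\Delta_0(B)+\Delta_1(A,B)+\Delta_2(A)$ according to the degree in $A$. The terms carry different powers of $\alpha$, so each vanishes on (3.6). Since $A$ and $B$ are separately generic there, $\Delta_0=\Delta_2=0$. If $B$ has distinct roots, the $n+1$ possible polynomials $p=B/(\sigma+\beta)$ span all $A$, by Lagrange interpolation. As $\Delta_1$ is linear in $A$, it vanishes too. Hence $\Delta=0$, which completes the proof.

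We can now read off the minimal $\overline{10}$ model. A completion of the core with fewer than 511 fermions in all must restore the chirality $[F_u]$. It must therefore contain the 15 Weyl fermions
$$u_R^3\sim(5,1,6/5),\qquad \Psi_L\sim(\overline{10},1,8/5).\tag{3.7}$$
These suffice. With the Higgs $H\sim(\overline{10},2,-7/5)$ of [1], take
$$L=M\bar\Psi_Lt_R+\lambda_i\bar\Psi_L\chi u_R^i+\lambda_H^i\bar Q_L^iHt_R+\lambda'\chi^\dagger Q_LQ_L+\lambda''\chi^\dagger u_Rd_R+{\rm h.c.}\tag{3.8}$$
When $\langle\chi\rangle=w$, the last two terms give mass to the $SU(2)'$ doublets in the fundamentals, as in [2]. The first two give mass to all of $\Psi_L$ and leave three light right-handed up quarks.

The Yukawa matrix of $H$ with the light quarks has rank one. Its nonzero singular value is
$$|\lambda_H|\,\frac{|\lambda|w}{\sqrt{|M|^2+|\lambda|^2w^2}}.\tag{3.9}$$
Thus $H$ gives mass to the top alone, and all charges are rational. The other masses come from an ordinary doublet, as in [1]. Mixing with a vectorlike multiplet is a familiar mechanism [13]. Our result is that an asymptotically free model with unbroken $SU(2)'$ has no alternative to a vectorlike partner for $t_R$.

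## 4. The 10 model

The result of section 3 applies equally to $t_R\sim10$. To keep $t_R$ in an unpaired 10 with a small spectrum, we must break $SU(2)'$ above the weak scale. We therefore take $G'$ to be the standard model group.

Chiral solutions then exist for every $N\ge4$. By (2.4), the character
$$q^{1+a_1}P(-q^{-a_1})=q^{1+a_1}-e_1q+e_2q^{1-a_1}-\cdots\tag{4.1}$$
restricts to zero. Adding it to an admissible spectrum trades one $u_R\sim e_1q$ for a two-index tensor and further antisymmetric tensors. For the charge assignment of [1], namely $a_1=a_2=0$ and $y_t=7/5$, this completes the core with 17 rationally charged fermions:
$$(1,1,1)_R+(\overline{10},1,8/5)_L+(\bar5,1,9/5)_R+(1,1,2)_L .\tag{4.2}$$

We can do much better by letting the diagonal generator of $SU(2)'$ contribute to hypercharge.

*Let $y_Q$, $y_t$ and the embedding (2.3) be arbitrary. The core with $t_R\sim10$ is never admissible by itself. It has exactly one admissible completion by a single Weyl fermion:*
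$$y_Q=\tfrac15,\qquad y_t=\tfrac25,\qquad \{a_1,a_2\}=\{1,-1\},\qquad E_R\sim(1,1,2).\tag{4.3}$$

A single fermion is a singlet of $SU(5)\otimes SU(2)_L$. The quark doublets must come from $Q_L$, so $y=y_Q$. The color singlets in $Q_L$ are three doublets with $Y=a_1$ and three with $Y=a_2$. Their chiralities must cancel, so $a_1=-a_2\equiv a$ and $y_Q=1/5$.

Put $r=y_t-2/5$. Then $t_R$ contains two triplets with $Y=\frac13+r\pm a$ and an antitriplet with $Y=\frac23+r$. The fundamentals supply five of the six right-handed quarks. One triplet of $t_R$ must therefore have $Y=4/3$, and the other must be conjugate to the antitriplet. Up to the sign of $a$, this means
$$\tfrac13+r+a=\tfrac43,\qquad \tfrac13+r-a=-\tfrac23-r .\tag{4.4}$$
Hence $r=0$ and $a=1$, and
$$Y=Y'+{\rm diag}\left(\tfrac2{15},\tfrac2{15},\tfrac2{15},\tfrac45,-\tfrac65\right).\tag{4.5}$$

With $c,c'$ denoting ordinary colors, the components have the following hypercharges:
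$$\begin{aligned}Q_L&:\ Q^c\ (\tfrac13),\quad Q^4\ (1),\quad Q^5\ (-1),\\ u_R&:\ u^c\ (\tfrac43),\quad u^4\ (2),\quad u^5\ (0),\\ d_R&:\ d^c\ (-\tfrac23),\quad d^4\ (0),\quad d^5\ (-2),\\ t_R&:\ t^{c4}\ (\tfrac43),\quad t^{c5}\ (-\tfrac23),\quad t^{cc'}\ (\tfrac23),\quad t^{45}\ (0).\end{aligned}\tag{4.6}$$
There are three fields $d^5$ and only two fields $u^4$. One singlet with $Y=2$ is therefore necessary, and it is sufficient. This proves (4.3).

The anomalies are easily checked directly. Relative to $F_u$ we have replaced $(5,1,\frac65)$ by $(10,1,\frac25)+(1,1,2)$. The 5 and the 10 have equal cubic anomalies. The $[SU(5)]^2U(1)'$, gravitational and $[U(1)']^3$ anomalies are unchanged because
$$\tfrac65=3\cdot\tfrac25,\qquad 5\cdot\tfrac65=10\cdot\tfrac25+2,\qquad 5\left(\tfrac65\right)^3=10\left(\tfrac25\right)^3+2^3 .\tag{4.7}$$
These are the known identities for the 16 of $SO(10)$. Likewise, the third-family fields $Q_L+f_L$ and $t_R+d_R$ fill out a 27 of $E_6$ under $SU(6)\otimes SU(2)_L$ [14]. The model thus joins one $E_6$-like family to two families of the type in [2].

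We now give a Lagrangian. The scalars are
$$\chi\sim(10,1,\tfrac25),\quad S\sim(5,1,-\tfrac45),\quad S'\sim(5,1,\tfrac65),\quad H\sim(\bar5,2,-\tfrac15),\quad\phi\sim(1,2,1).\tag{4.8}$$
As in [1], $H$ has charge $y_Q-y_t$. We add two gauge singlets $n_R$, whose only role is to make the neutral exotics massive at tree level. We also impose lepton parity, under which $f_L$ and $e_R$ change sign. This is the only non-gauge symmetry, and it does not distinguish families. The most general renormalizable fermion couplings are then
$$\begin{aligned}L={}&\lambda_H\bar Q_LHt_R+\lambda_u\bar Q_L\tilde\phi u_R+\lambda_d\bar Q_L\phi d_R+\lambda_e\bar f_L\phi e_R\\&+\lambda_1\chi^\dagger Q_LQ_L+\lambda_2\chi^\dagger u_Rd_R+\lambda_3S'^\dagger E_Rd_R+\lambda_4\,t_Rt_RS+\lambda_5\,t_Rd_R\chi\\&+n_R\left(\lambda_6S^\dagger d_R+\lambda_7\chi^\dagger t_R+\lambda_8S'^\dagger u_R+M_nn_R\right)+\lambda_9\bar Q_L\tilde Hn_R+{\rm h.c.}\end{aligned}\tag{4.9}$$
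Flavor indices are suppressed, and the $\lambda_4$ and $\lambda_5$ terms are contracted with the $SU(5)$ epsilon tensor. Numerical factors are absorbed into the couplings below.

To break the color group, take the potential
$$\kappa_1(S^\dagger S-s^2)^2+\kappa_2(S'^\dagger S'-s'^2)^2+\kappa_3|S^\dagger S'|^2+\kappa_4\sum_{a<b}\left|m\chi^{ab}-S^aS'^b+S^bS'^a\right|^2\tag{4.10}$$
with all $\kappa_i>0$. It vanishes when $S$ and $S'$ are orthogonal, have lengths $s$ and $s'$, and satisfy $m\chi=S\wedge S'$. These configurations form a single gauge orbit, represented by
$$\langle S^4\rangle=s,\qquad\langle S'^5\rangle=s',\qquad\langle\chi^{45}\rangle=w=ss'/m .\tag{4.11}$$
The unbroken group is the standard model group, with hypercharge (4.5). The 40 real fields obey 24 conditions with independent gradients, so 24 scalars are massive. The other 16 are eaten. The minimum is nondegenerate apart from gauge directions, so the breaking pattern survives any small gauge-invariant change of the potential.

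The exotic fermions fall into four sets.

(i) The doublets $Q^4$ and $Q^5$ have the symmetric $3\times3$ mass matrix $\lambda_1w$.

(ii) The antitriplet $t^{cc'}$ pairs with the combination $\lambda_4s\,t^{c5}+w\sum_i\lambda_5^id_i^c$. This gives a vectorlike down quark with $M_D^2=|\lambda_4|^2s^2+|\lambda_5|^2w^2$.

(iii) The charged singlets $(u^4_\alpha,E_R)$ pair with the $d_i^5$ through a $3\times3$ matrix $M_\pm$.

(iv) The neutral fields $(u_\alpha^5,n_R)$ pair with $(d_i^4,t^{45})$ through a $4\times4$ matrix $M_0$.

The two matrices are
$$M_\pm=\begin{pmatrix}\lambda_2w\\ \lambda_3s'\end{pmatrix},\qquad M_0=\begin{pmatrix}-\lambda_2w&0\\ \lambda_6s&\lambda_7w\end{pmatrix}.\tag{4.12}$$
There are no mass terms among $d^4$ and $t^{45}$ themselves. The full neutral determinant is therefore $(\det M_0)^2$, whatever $\lambda_8$ and $M_n$ are. All these matrices are nonsingular for generic couplings. The fermions that remain massless are exactly the three standard families, and one of their right-handed up quarks, $t^{c4}$, lies entirely in the 10.

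We turn to the ordinary masses. There are three color singlet doublets with $Y=1$, namely $\tilde H_4$, $H_5$ and $\phi$. We allow all renormalizable couplings of $H$ and $\phi$ to the other scalars. We take dimensionless couplings of order one and mass parameters of order $s$, apart from two ratios of scales:
$$\delta=w/s\sim s'/s\ll1,\qquad \epsilon=s^2/M_\phi^2\ll1 .\tag{4.13}$$
At $\delta=0$ an $SU(4)$ is unbroken. Under it $H_4$ and $\phi$ are singlets, while $H_5$ lies in a $\bar4$. Any mixing of $H_5$ with the other two doublets therefore costs a factor $\delta$:
$$\mathcal M^2=\begin{pmatrix}m_1^2&O(\delta s^2)&O(s^2)\\O(\delta s^2)&m_2^2&O(\delta s^2)\\O(s^2)&O(\delta s^2)&M_\phi^2\end{pmatrix}.\tag{4.14}$$

The operator $|H_aS^a|^2$ makes $m_1^2$ and $m_2^2$ independent. We take $m_2^2$ positive and of order $s^2$, which also makes the colored components of $H$ heavy. We adjust $m_1^2$ to put one eigenvalue at the weak scale, which is the usual tuning of the Higgs mass. The last two rows of the eigenvalue equation then give the components of the light doublet:
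$$(\xi_1,\xi_2,\xi_3)=\big(1+O(\delta^2,\epsilon^2),\ O(\delta),\ O(\epsilon)\big).\tag{4.15}$$

Write the light parts of $d_i^c$ and $t^{c5}$ as $U_{ij}d'_j$ and $k_jd'_j$, where the $d'_j$ are the three light right-handed down quarks. By (ii), $|k|=|\lambda_5|w/M_D=O(\delta)$, and $U$ is invertible with $\|U\|\le1$. The left-handed quarks have no heavy states to mix with. The tree-level Yukawa matrices are therefore
$$Y_u=\big(\,\xi_3^*\lambda_u\ \big|\ \xi_1^*\lambda_H\,\big),\qquad Y_d=\xi_3\lambda_dU+\xi_2\lambda_Hk^T,\qquad Y_e=\xi_3\lambda_e ,\tag{4.16}$$
where $\lambda_u$ is a $3\times2$ matrix and $\lambda_H$ is a column.

Each quark matrix is a rank-one matrix plus a term of norm $O(\epsilon)$. Singular values shift by at most the norm of a perturbation, so
$$m_t\simeq|\lambda_H|\frac v{\sqrt2},\qquad \frac{m_b}{m_t}=O(\delta^2+\epsilon),\qquad\frac{m_{u,c,d,s,e,\mu,\tau}}{m_t}=O(\epsilon).\tag{4.17}$$
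Ratios $s/w$ and $M_\phi/s$ of about ten thus put every other charged fermion about two orders of magnitude below the top, or lower, with no small Yukawa coupling. Equation (4.16) can be solved for $\lambda_H,\lambda_u,\lambda_d,\lambda_e$ given any $Y_u,Y_d,Y_e$, so the observed masses and quark mixings can be reproduced.

The $SU(5)$ indices of the fermions sum to 7 and those of the scalars to $7/2$. The one-loop coefficient is
$$b_0=\tfrac{55}3-\tfrac23\cdot7-\tfrac13\cdot\tfrac72=\tfrac{25}2>0 ,\tag{4.18}$$
so color is asymptotically free. In the two models of [1] the fermion indices sum to 65 and 62, and $b_0$ is negative.

Finally, the exotic fermions have the standard model charges of one or three ordinary quarks or antiquarks. Charge conservation therefore does not force any of them to be stable. Baryon number is broken, but lepton parity is not. The proton is odd under the product of lepton parity and fermion parity, while leptons, photons and mesons are even. With the exotics heavier than the proton, it is stable to all orders in perturbation theory. Electroweak instantons violate lepton parity, with their usual exponential suppression.

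## 5. Conclusions

We have found all admissible spectra for the extended color embeddings (2.3), and shown that the irrational charges of [1] are not a feature of the heavy-top mechanism.

The outcome depends on whether the exotic force is broken. If $Sp(N-3)$ survives and color is asymptotically free, the families have identical chiral content, and a higher representation for $t_R$ needs a vectorlike partner. If it is broken, $t_R$ can sit in an unpaired 10 of $SU(5)_c$ at the price of one charged singlet. Minimality then fixes the hypercharge embedding and forces all electric charges to be standard. The heavy fermions of the resulting model are one vectorlike down quark, three vectorlike colorless doublets, three singly charged Dirac fermions and eight neutral Weyl states.

The model has several shortcomings. The ratios $\delta$ and $\epsilon$ are inputs, and the weak scale is tuned as in the standard model. The hierarchies among the lighter fermions are accommodated but not explained, and we have not discussed neutrino masses.

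We have also not computed experimental bounds on $s$ and $w$. The theory reduces to the standard model as these scales are raised together, so it agrees with experiment when they are large enough. Flavor-changing neutral currents and $\Delta B=2$ processes may well require scales far above the TeV range envisaged in [1]. Their calculation is the natural next step.
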